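\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\inv}{\langle -1\rangle}
\newcommand{\qqand}{\qquad\text{and}\qquad}

\begin{document}

\title[A Word Identity for the Bi-Free Partial Transforms]{A Word Identity for Voiculescu's \\ Bi-Free Partial Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from the definition of bi-freeness, that Voiculescu's bi-free partial $S$- and $T$-transforms are multiplicative. Each transform equals $(1+qp)/(1+p)$, where $p$ is the covariance of two normalized resolvents and $q$ is an explicit scalar. Both theorems then follow from one identity for alternating words, applied to the left variables, to the right variables, and to their covariances.
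\end{abstract}

\maketitle

\section{Introduction}

Bi-freeness, defined by Voiculescu in \cite{V1}, describes the joint distribution of operators acting on the two ends of a free product of vector spaces. After finding a 2-variable partial $R$-transform in \cite{V2}, he constructed in \cite{V3} partial $S$- and $T$-transforms such that
\begin{align}
S_{a_1a_2,b_1b_2}(z,w)&=S_{a_1,b_1}(z,w)\,S_{a_2,b_2}(z,w), \label{eq:S}\\
T_{a_1+a_2,b_1b_2}(z,w)&=T_{a_1,b_1}(z,w)\,T_{a_2,b_2}(z,w) \label{eq:T}
\end{align}
whenever $(a_1,b_1)$ and $(a_2,b_2)$ are bi-free and the variables being multiplied have non-zero means.

We know of two earlier proofs. Skoufranis \cite{S2} expresses the transforms through $(\ell,r)$-cumulants and sums over several families of bi-non-crossing partitions, building on \cite{CNS,NS}. Voiculescu's proof is the shorter one. It starts from the one-variable $R$- and $S$-transform theorems and two resolvent factorizations of Haagerup \cite{H}. A mixed moment of the factorized resolvents is evaluated in closed form \cite[Lemmas 2.7 and 2.9]{V2}, and the resulting rational expression is rearranged, once into (\ref{eq:S}) and once into (\ref{eq:T}). The variants in \cite{HW,S3,S4} follow one or the other of these methods.

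Our aim is to replace these computations by a single identity. For non-commuting $x_1,x_2$, let
\[
x_1\star_q x_2=x_1+x_2+qx_1x_2+x_2x_1+qx_1x_2x_1+qx_2x_1x_2+q^2x_1x_2x_1x_2+\cdots
\]
be the sum of all alternating products, with a factor $q$ for each occurrence of $x_1x_2$. Sorting the products by their first letter shows that $f_q(x)=(1+qx)(1+x)^{-1}$ turns $\star_q$ into multiplication. A variable with non-zero mean is a scalar multiple of $f_q$ evaluated at its centred resolvent, so multiplying free variables amounts to applying $\star_q$ to their resolvents. The main observation is that \emph{the 2-variable transforms are also values of $f_q$}, taken at the covariance of a left and a right resolvent. By bi-freeness, the covariance of a $\star_q$-product and a $\star_{q'}$-product is the $\star_{qq'}$-product of the covariances. One more use of the same identity therefore gives (\ref{eq:S}) and (\ref{eq:T}). No series has to be summed and no rational expression has to be rearranged. Cumulants and norm estimates are not needed, and the one-variable theorems are obtained along the way.

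Several ingredients are borrowed. The expansion in alternating products of centred resolvents is due to Haagerup, and Lemma \ref{lem:resolvents} is a normalized form of his factorizations; for sums, essentially the same normalization appears in \cite[Section 2.5]{Tao}. Lemma \ref{lem:orth}, and the idea of pairing a left and a right expansion by means of it, are due to Voiculescu \cite{V2}. For commuting variables, the identity for $f_q$ is the two-letter case of the enumeration of Smirnov words by descents (see \cite[Appendix C]{SW}, where a formula of \cite{CSV} is refined). Our contribution is to recognize this identity in both Haagerup's factorizations and the 2-variable theorems.

Section \ref{sec:prelim} fixes notation and proves the one fact about bi-freeness that we use. Section \ref{sec:T} proves the word identity and equation (\ref{eq:T}). Section \ref{sec:S} proves equation (\ref{eq:S}). It closes with remarks that recover the cumulant formulae of \cite{S2} and treat the other possible product, $(a_1a_2,b_2b_1)$. Apart from the remark on cumulants, the paper is self-contained.

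\section{Background and Preliminaries}
\label{sec:prelim}

Throughout, $\A$ is a unital complex algebra and $\varphi:\A\to\bC$ is a linear functional with $\varphi(1)=1$. We compute in $\A[[z,w]]$, where $z$ and $w$ are central, and we allow division by $z$ and $w$. A \emph{scalar} is such an expression with complex coefficients, for instance
\[
\alpha=\frac{1+z}{z}\qqand\beta=\frac{1+w}{w}.
\]
We apply $\varphi$ coefficientwise and call $x$ \emph{centred} if $\varphi(x)=0$. For a scalar $q$ and a power series $x$ without constant term, put
\begin{equation}
\label{eq:fg}
f_q(x)=(1+qx)(1+x)^{-1}=q-(q-1)(1+x)^{-1},\qquad g(x)=x(1+x)^{-1}=1-(1+x)^{-1}.
\end{equation}

\subsection{Free Transforms}

For $a\in\A$, let $h_a(t)=\varphi((1-ta)^{-1})$ and $G_a(t)=\varphi((t-a)^{-1})=t^{-1}h_a(t^{-1})$. By inversion of power series, there is a unique $R_a\in\bC[[z]]$ such that $K_a(z)=z^{-1}+R_a(z)$ satisfies $G_a(K_a(z))=z$. If $\varphi(a)\neq0$, there is also a unique $\X_a\in z\bC[[z]]$ with $h_a(\X_a(z))=1+z$, and one sets $S_a(z)=\alpha\X_a(z)$. Define normalized resolvents by
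\begin{equation}
\label{eq:PQ}
1+P_a(z)=\frac1z\,(K_a(z)-a)^{-1}\qqand 1+Q_a(z)=\frac1{1+z}\,(1-\X_a(z)a)^{-1},
\end{equation}
the second only when $\varphi(a)\neq0$. Both $P_a(z)$ and $Q_a(z)$ are centred and lie in $z\,\bC[a][[z]]$. These definitions can be restated as follows.

\begin{lem}
\label{lem:char}
Let $x\in z\A[[z]]$ be centred and let $c\in\bC[[z]]$.
\begin{enumerate}
\item[(i)] $g(x)=z(a-c)$ if and only if $x=P_a(z)$ and $c=R_a(z)$.
\item[(ii)] If $\varphi(a)\neq0$, then $f_\alpha(x)=ca$ if and only if $x=Q_a(z)$ and $c=S_a(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
By (\ref{eq:fg}), the two equations are respectively equivalent to
\[
1+x=\frac1z\,(z^{-1}+c-a)^{-1}\qqand 1+x=\frac1{1+z}\,(1-\alpha^{-1}ca)^{-1}.
\]
By (\ref{eq:PQ}), these hold for the stated $x$ and $c$. Conversely, applying $\varphi$ gives $G_a(z^{-1}+c)=z$ in the first case and $h_a(\alpha^{-1}c)=1+z$ in the second. This determines $c$, and hence $x$.
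\end{proof}

\subsection{Bi-Freeness}

A word $u=u_1\cdots u_n$ in the letters $1,2$ is \emph{alternating} if adjacent letters differ. Given $x_1$ and $x_2$, write $x_u=x_{u_1}\cdots x_{u_n}$, with $x_\emptyset=1$.

The free product of two vector spaces $V_j=\bC\xi_j\oplus V_j^\circ$ is
\[
V=\bC\xi\oplus\bigoplus_{u\neq\emptyset\text{ alternating}}V_{u_1}^\circ\otimes\cdots\otimes V_{u_n}^\circ.
\]
Let $W_j$ be the sum of $\bC\xi$ and the summands with $u_1\neq j$. Identify $V_j\otimes W_j$ with $V$ by setting $\xi_j\otimes\tau=\tau$ for $\tau\in W_j$ and $\eta\otimes\xi=\eta$ for $\eta\in V_j^\circ$. An operator $Z$ on $V_j$ then has a \emph{left action} $Z\otimes1$ on $V$. Its \emph{right action} is defined in the same way at the other end of the tensors. The pairs $(a_1,b_1)$ and $(a_2,b_2)$ are \emph{bi-free} \cite{V1} if their joint moments can be realized on such a space $V$, with $a_j$ the left action and $b_j$ the right action of operators on $V_j$, and with $\varphi(Z)$ the $\xi$-coefficient of $Z\xi$.

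\begin{lem}[{\cite[Lemma 2.2]{V2}}]
\label{lem:orth}
Let $(a_1,b_1)$ and $(a_2,b_2)$ be bi-free. Let $A_j\in\bC[a_j][[z]]$ and $B_j\in\bC[b_j][[w]]$ be centred, and put $p_j=\varphi(A_jB_j)$. For all alternating words $u$ and $v$, possibly empty,
\[
\varphi(A_uB_v)=\delta_{u,v}\,p_u.
\]
\end{lem}
\begin{proof}
We recall Voiculescu's argument, working in $V[[z,w]]$. Put $\eta_j=B_j\xi_j$. As the $B_j$ are centred, $B_v\xi=\eta_{v_m}\otimes\cdots\otimes\eta_{v_1}$ for $v=v_1\cdots v_m$. This settles the case $u=\emptyset$.

Now let $u=u'j$. As $A_i$ is centred, it acts on $W_i$ by attaching a factor from $V_i^\circ$ on the left. So if $v$ does not end in $j$, every letter of $A_u$ lengthens $B_v\xi$, and $\varphi(A_uB_v)=0$. If $v=v'j$, write $A_j\eta_j=p_j\xi_j+\zeta$ with $\zeta\in V_j^\circ[[z,w]]$. Then
\[
A_jB_v\xi=p_jB_{v'}\xi+\zeta\otimes B_{v'}\xi.
\]
The letters of $A_{u'}$ only lengthen the last term. Thus $\varphi(A_uB_v)=p_j\varphi(A_{u'}B_{v'})$, and we conclude by induction on the length of $u$.
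\end{proof}

Taking $A_j=a_j-\varphi(a_j)$, $u=12$ and $v=\emptyset$ gives $\varphi(a_1a_2)=\varphi(a_1)\varphi(a_2)$. Likewise $\varphi(b_1b_2)=\varphi(b_1)\varphi(b_2)$. Hence these products have non-zero means when their factors do.

\section{Bi-Free Partial $T$-Transform}
\label{sec:T}

\begin{defn}[{\cite[Definition 3.1]{V3}}]
For $a,b\in\A$, let $F_{a,b}(t,s)=\varphi((t-a)^{-1}(1-sb)^{-1})$. If $\varphi(b)\neq0$, set
\[
T_{a,b}(z,w)=\frac{w+1}{w}\left(1-\frac{z}{F_{a,b}(K_a(z),\X_b(w))}\right).
\]
\end{defn}

\begin{prop}
\label{prop:T}
If $\varphi(b)\neq0$, then $T_{a,b}(z,w)=f_\beta(p)$, where $p=\varphi(P_a(z)Q_b(w))$.
\end{prop}
\begin{proof}
Since $P_a(z)$ and $Q_b(w)$ are centred, (\ref{eq:PQ}) gives $F_{a,b}(K_a(z),\X_b(w))=z(1+w)(1+p)$. As $1/w=\beta-1$, we get $T_{a,b}(z,w)=\beta-(\beta-1)(1+p)^{-1}$.
\end{proof}

\begin{rem}
\label{rem:analytic}
Since $zw$ divides $p$, the transform is a power series. Suppose that $\A$ is a Banach algebra and $\varphi$ is continuous, or merely that the moment series involved converge near the origin. By the inverse function theorem, $T_{a,b}$ is then the Taylor series of the holomorphic function given by the same formula. The same applies to $S_{a,b}$ below. In that setting, the formal identities we prove are therefore identities of holomorphic functions near $(0,0)$.
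\end{rem}

\begin{thm}[{\cite[Theorem 3.1]{V3}, \cite[Theorem 3.5]{S2}}]
\label{thm:T}
If $(a_1,b_1)$ and $(a_2,b_2)$ are bi-free in $(\A,\varphi)$ and $\varphi(b_1),\varphi(b_2)$ are non-zero, then
\[
T_{a_1+a_2,b_1b_2}(z,w)=T_{a_1,b_1}(z,w)\,T_{a_2,b_2}(z,w).
\]
\end{thm}

We first make the operation $\star_q$ precise. Let $q$ be a scalar, and let $x_1,x_2\in\A[[z,w]]$ have no constant term and satisfy $qx_1,qx_2\in\A[[z,w]]$. Let $d(u)$ be the number of indices $k$ with $u_ku_{k+1}=12$, and define
\[
x_1\star_qx_2=\sum_{u\neq\emptyset\text{ alternating}}q^{d(u)}x_u.
\]
A word of length $n$ has $d(u)\leq n/2$. Absorbing each factor $q$ into a different letter, we see that $q^{d(u)}x_u$ is a power series of order at least $n/2$. So the sum is a well-defined power series without constant term.

\begin{lem}
\label{lem:word}
For $q,x_1,x_2$ as above,
\[
f_q(x_1\star_qx_2)=f_q(x_1)f_q(x_2)\qqand g(x_1\star_1x_2)=g(x_1)+g(x_2).
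\]
\end{lem}
\begin{proof}
Write $x=x_1\star_qx_2=y_1+y_2$, where $y_j$ collects the words that begin with $j$. Removing the first letter gives
\[
y_1=x_1(1+qy_2)\qqand y_2=x_2(1+y_1).
\]
Hence $1+x=(1+x_2)(1+y_1)$, and so
\begin{align*}
f_q(x_2)(1+x)&=(1+qx_2)(1+y_1)=1+y_1+qy_2=(1+x_1)(1+qy_2),\\
f_q(x_1)f_q(x_2)(1+x)&=(1+qx_1)(1+qy_2)=1+qx.
\end{align*}
This is the first identity. When $q=1$, we have $1+x=(1+x_1)(1+y_2)=(1+x_2)(1+y_1)$, so $g(x_j)(1+x)=y_j$. Adding over $j=1,2$ gives the second.
\end{proof}

Now let $(a_1,b_1)$ and $(a_2,b_2)$ be bi-free. Let $A_j\in z\,\bC[a_j][[z]]$ and $B_j\in w\,\bC[b_j][[w]]$ be centred, and let $q\in\{1,\alpha\}$ and $q'\in\{1,\beta\}$. Lemma \ref{lem:orth}, applied term by term, shows that $A_1\star_qA_2$ and $B_1\star_{q'}B_2$ are centred and that, with $p_j=\varphi(A_jB_j)$,
\begin{equation}
\label{eq:pair}
\varphi\bigl((A_1\star_qA_2)(B_1\star_{q'}B_2)\bigr)=\sum_{u\neq\emptyset\text{ alternating}}(qq')^{d(u)}p_u=p_1\star_{qq'}p_2.
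\end{equation}
The right-hand side is defined because $zw$ divides $p_1$ and $p_2$.

\begin{lem}
\label{lem:resolvents}
If $(a_1,b_1)$ and $(a_2,b_2)$ are bi-free, then
\[
P_{a_1+a_2}(z)=P_{a_1}(z)\star_1P_{a_2}(z)\qqand Q_{a_1a_2}(z)=Q_{a_1}(z)\star_\alpha Q_{a_2}(z),
\]
the latter provided $\varphi(a_1),\varphi(a_2)$ are non-zero. The same holds with $b_j,w,\beta$ in place of $a_j,z,\alpha$.
\end{lem}
\begin{proof}
Both right-hand sides lie in $z\A[[z]]$ and, as just noted, are centred. By Lemmas \ref{lem:word} and \ref{lem:char},
\[
g(P_{a_1}\star_1P_{a_2})=z(a_1+a_2-R_{a_1}-R_{a_2})\qqand f_\alpha(Q_{a_1}\star_\alpha Q_{a_2})=S_{a_1}S_{a_2}\,a_1a_2.
\]
Lemma \ref{lem:char} now identifies them as $P_{a_1+a_2}$ and $Q_{a_1a_2}$. (It also yields $R_{a_1+a_2}=R_{a_1}+R_{a_2}$ and $S_{a_1a_2}=S_{a_1}S_{a_2}$.) The argument for $b_1,b_2$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
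Let $p_j=\varphi(P_{a_j}(z)Q_{b_j}(w))$. Lemma \ref{lem:resolvents} and equation (\ref{eq:pair}) give $\varphi(P_{a_1+a_2}(z)Q_{b_1b_2}(w))=p_1\star_\beta p_2$. By Proposition \ref{prop:T} and Lemma \ref{lem:word},
\[
T_{a_1+a_2,b_1b_2}=f_\beta(p_1\star_\beta p_2)=f_\beta(p_1)f_\beta(p_2)=T_{a_1,b_1}T_{a_2,b_2}.\qedhere
\]
\end{proof}

\section{Bi-Free Partial $S$-Transform}
\label{sec:S}

The same lemmas handle the $S$-transform, with $\alpha\beta$ as the parameter.

\begin{defn}[{\cite[Definition 2.1]{V3}}]
For $a,b\in\A$, let $H_{a,b}(t,s)=\varphi((1-ta)^{-1}(1-sb)^{-1})$. If $\varphi(a)$ and $\varphi(b)$ are non-zero, set\footnote{The numerator $1+z+w$ is misprinted as $z$ in Definition 4.1 of the preprint \cite{S2}. The proofs there use $1+z+w$.}
\[
S_{a,b}(z,w)=\frac{z+1}{z}\,\frac{w+1}{w}\left(1-\frac{1+z+w}{H_{a,b}(\X_a(z),\X_b(w))}\right).
\]
\end{defn}

\begin{prop}
\label{prop:S}
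If $\varphi(a)$ and $\varphi(b)$ are non-zero, then $S_{a,b}(z,w)=f_{\alpha\beta}(p)$, where $p=\varphi(Q_a(z)Q_b(w))$.
\end{prop}
\begin{proof}
By (\ref{eq:PQ}), $H_{a,b}(\X_a(z),\X_b(w))=(1+z)(1+w)(1+p)$. As $(1+z+w)/(zw)=\alpha\beta-1$, we get $S_{a,b}(z,w)=\alpha\beta-(\alpha\beta-1)(1+p)^{-1}$.
\end{proof}

An equivalent expression for $S_{a,b}$, as a quotient of uncentred moment series, appears in \cite[Section 2]{HW}.

\begin{thm}[{\cite[Theorem 2.1]{V3}, \cite[Theorem 4.5]{S2}}]
\label{thm:S}
If $(a_1,b_1)$ and $(a_2,b_2)$ are bi-free in $(\A,\varphi)$ and $\varphi(a_j),\varphi(b_j)$ are non-zero for $j=1,2$, then
\[
S_{a_1a_2,b_1b_2}(z,w)=S_{a_1,b_1}(z,w)\,S_{a_2,b_2}(z,w).
\]
\end{thm}
\begin{proof}
Let $p_j=\varphi(Q_{a_j}(z)Q_{b_j}(w))$. Lemma \ref{lem:resolvents} and equation (\ref{eq:pair}) give $\varphi(Q_{a_1a_2}(z)Q_{b_1b_2}(w))=p_1\star_{\alpha\beta}p_2$. By Proposition \ref{prop:S} and Lemma \ref{lem:word},
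\[
S_{a_1a_2,b_1b_2}=f_{\alpha\beta}(p_1\star_{\alpha\beta}p_2)=f_{\alpha\beta}(p_1)f_{\alpha\beta}(p_2)=S_{a_1,b_1}S_{a_2,b_2}.\qedhere
\]
\end{proof}

\begin{rem}
The cumulant descriptions in \cite[Propositions 3.2 and 4.2]{S2} can be read off from Propositions \ref{prop:T} and \ref{prop:S}. Let $\kappa_{n,m}(a,b)$ be the $(\ell,r)$-cumulant of $n$ left copies of $a$ followed by $m$ right copies of $b$. Put $K_{a,b}(z,w)=\sum_{n,m\geq1}\kappa_{n,m}(a,b)z^nw^m$ and $c_a(z)=zR_a(z)$. As in \cite{S2}, we quote the partial $R$-transform formula (\cite[Theorem 2.4]{V2}, \cite[Theorem 7.2.4]{S1}), which may be written
\[
K_{a,b}\bigl(th_a(t),sh_b(s)\bigr)=1-\frac{h_a(t)h_b(s)}{H_{a,b}(t,s)}.
\]
Take $s=\X_b(w)$, and either $t=1/K_a(z)$ or $t=\X_a(z)$. The right-hand side becomes $g(p)$, with $p$ as in Proposition \ref{prop:T} or \ref{prop:S} respectively. From $K_b(G_b(1/s))=1/s$ we have $c_b(sh_b(s))=h_b(s)-1=w$, so $sh_b(s)$ is the compositional inverse $c_b^{\inv}(w)$. Similarly $th_a(t)$ is $z$ in the first case and $c_a^{\inv}(z)$ in the second. Since $f_q=1+(q-1)g$, we obtain
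\[
T_{a,b}(z,w)=1+\frac1wK_{a,b}\bigl(z,c_b^{\inv}(w)\bigr),\qquad
S_{a,b}(z,w)=1+\frac{1+z+w}{zw}K_{a,b}\bigl(c_a^{\inv}(z),c_b^{\inv}(w)\bigr).
\]
\end{rem}

\begin{rem}
The word sums also show why the order of the right variables matters. Keep the notation of Theorem \ref{thm:S} and its proof, and let $p=\varphi(Q_{a_1a_2}(z)Q_{b_2b_1}(w))$. In the expansion of $Q_{b_2b_1}(w)$, the weight $\beta$ counts occurrences of $21$, and an alternating word $u$ of length $n\geq1$ has $n-1-d(u)$ of these. Lemma \ref{lem:orth} therefore gives $\beta p=(\beta p_1)\star_{\alpha/\beta}(\beta p_2)$. By Lemma \ref{lem:word},
\[
\frac{1+\alpha p}{1+\beta p}=\frac{1+\alpha p_1}{1+\beta p_1}\cdot\frac{1+\alpha p_2}{1+\beta p_2}.
\]
This is the multiplicativity of the opposite bi-free partial $S$-transform \cite{HW,S4}.
\end{rem}

\end{document}
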